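\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\o{\mathfrak{o}}\def\<{\langle}\def\>{\rangle}
\def\Ad{\operatorname{Ad}}\def\diag{\operatorname{diag}}
\def\GL{\operatorname{GL}}\def\GSp{\operatorname{GSp}}
\def\SL{\operatorname{SL}}\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}\def\Sym{\operatorname{Sym}}
\def\Tr{\operatorname{Tr}}\def\res{\operatorname{res}}
\def\std{{\rm std}}\def\cm{{\rm cm}}
\def\itPi{\mathit{\Pi}}\def\bom{\boldsymbol{\omega}}

\title{Deligne's conjecture for the adjoint $L$-value of $\GSp_4$}
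\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Deligne's conjecture, with the motivic period and over the rationality field, for the value at $s=1$ of the adjoint $L$-function of a stable cohomological cuspidal representation of $\GSp_4$ over $\Q$. The weight, the level and the central character are arbitrary. The proof combines an algebraicity theorem of S.-Y.~Chen with a period relation that we establish over every totally real field.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}

For an elliptic newform $f$ of weight at least two, the completed adjoint $L$-value $L(1,f,\Ad)$ is an algebraic multiple of the Petersson norm of $f$ \cite{Sturm}. This yields Deligne's conjecture \cite{Deligne} because of the $q$-expansion principle: the form with first Fourier coefficient $1$ is a rational de Rham class, so its norm is a period of the motive of $f$. Chen \cite{Chen} proved the analogue of the first statement for $\GSp_4$. There the form with first Whittaker coefficient $1$ is not holomorphic, the $q$-expansion principle does not apply to it, and the comparison with Deligne's period was left open \cite[Remark 1.3]{Chen}. In this paper we make that comparison.

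Let $\F$ be a totally real field of degree $d$, and let $\itPi$ be an irreducible globally generic cuspidal automorphic representation of $\GSp_4(\A_\F)$ with central character $\omega_\itPi$. As in \cite{Chen}, we assume that for each real place $v$
\[
\itPi_v\vert_{\Sp_4(\R)}=D_{(k_v,-r_v)}\oplus D_{(r_v,-k_v)},\qquad 1\le r_v\le k_v-2,
\]
where $D_\lambda$ is the discrete series with Blattner parameter $\lambda$. We also assume that $\itPi$ is motivic: $|\omega_\itPi|=|\ |^{\sf w}$ with ${\sf w}\equiv k_v+r_v\pmod 2$ for all $v$. Then the conjugates ${}^\sigma\!\itPi$, for $\sigma\in{\rm Aut}(\C)$, are representations of the same kind, and the rationality field $\Q(\itPi)$ is a number field \cite[Lemmas 3.1 and 3.2]{Chen}. One calls $\itPi$ stable if its transfer to $\GL_4$ is cuspidal.

Let $L^{(\infty)}(s,\itPi,\Ad)$ be the adjoint $L$-function without its archimedean factors, and let $f_\itPi\in\itPi$ be the Whittaker-normalized newform (\S\,\ref{SS:periods}). Put $e=\sum_v(3k_v+r_v)$. Chen's theorem \cite[Theorem 1.1]{Chen} says that
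\begin{equation}\label{E:Chen}
\sigma\left(\frac{L^{(\infty)}(1,\itPi,\Ad)}{\pi^{6d+e}\<f_\itPi,f_\itPi\>}\right)
=\frac{L^{(\infty)}(1,{}^\sigma\!\itPi,\Ad)}{\pi^{6d+e}\<f_{{}^\sigma\!\itPi},f_{{}^\sigma\!\itPi}\>}
\qquad(\sigma\in{\rm Aut}(\C)).
\end{equation}

Suppose that $\F=\Q$ and that $\itPi$ is stable. Then $\itPi_f$ cuts out of the third cohomology of the Siegel threefold a motive $M$, in the sense of realizations, of rank four over $E=\Q(\itPi)$. Its $\ell$-adic realizations are the Galois representations attached to $\itPi$ \cite{Weissauer}. It carries a symplectic form (\S\,\ref{SS:Deligne}), and we put $\Ad(M)=\mathfrak{sp}(M)$.

\begin{thm}\label{T:Deligne}
Let $\F=\Q$ and let $\itPi$ be stable. Then Deligne's conjecture holds for $\Ad(M)$ at $s=1$: in $E\otimes_\Q\C$ we have
\[
\bigl(L^{(\infty)}(1,{}^\sigma\!\itPi,\Ad)\bigr)_{\sigma:E\to\C}\ \in\ E^\times\cdot c^+\bigl(\Ad(M)(1)\bigr).
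\]
\end{thm}

We deduce this from a result for arbitrary $\F$. For stable $\itPi$, the representation $\itPi_f$ occurs in the coherent cohomology of the Hilbert--Siegel variety in degree $0$, through holomorphic forms, and in degree $d$, through $\itPi$ itself. Let $Q_0(\itPi)$ and $Q_1(\itPi)$ be the Petersson norms, for the Hodge metric, of the \emph{rational} new classes in these two degrees (\S\,\ref{SS:periods}).

\begin{thm}\label{T:main}
Let $\F$ be totally real and let $\itPi$ be stable. For all $\sigma\in{\rm Aut}(\C)$,
\[
\sigma\left(\frac{L^{(\infty)}(1,\itPi,\Ad)}{\pi^{6d}\,Q_0(\itPi)^2Q_1(\itPi)}\right)
=\frac{L^{(\infty)}(1,{}^\sigma\!\itPi,\Ad)}{\pi^{6d}\,Q_0({}^\sigma\!\itPi)^2Q_1({}^\sigma\!\itPi)}.
\]
\end{thm}

\begin{rmk}
The formulas of Chen--Ichino \cite{CI} and Furusawa--Morimoto \cite{FM}, and the results of \cite{Chen25} for other groups, concern the Whittaker normalization, as (\ref{E:Chen}) does. The work closest to ours is \cite{Chen6}. There $\<f_\itPi,f_\itPi\>$ is factored into two periods that compare Whittaker and coherent rational structures, and these periods are determined for symmetric cube lifts. Such periods govern critical values for $\GSp_4\times\GL_2$ \cite{Chen6,LPSZ,LR}. For sufficiently regular weights one can hope to relate them to $Q_0(\itPi)$ by comparison with Morimoto's results \cite{Morimoto}; this requires a non-zero critical value covered by both methods. Our argument uses the degree five $L$-function at $s=1$ instead, and needs no regularity or non-vanishing hypothesis. Expressions for Deligne's periods through quadratic periods go back to Yoshida \cite{Yoshida} and Harris \cite{Harris13}.
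\end{rmk}

\begin{rmk}
If $\itPi$ is not stable, then $L(s,\itPi,\Ad)$ is a product of adjoint and Rankin--Selberg $L$-functions for $\GL_2$, for which the conjecture over $\Q$ is classical. For $\F\ne\Q$, the Hilbert--Siegel variety is expected to carry only the tensor induction of the motive of $\itPi$, and we make no motivic claim. As in \cite{Chen}, only the point $s=1$ is considered.
\end{rmk}

\subsection{An outline of the proof}

Let $p(\itPi)$ be the ratio of $\pi^{e/2}f_\itPi$ to the rational class in degree $d$, so that $\pi^e\<f_\itPi,f_\itPi\>=|p(\itPi)|^2Q_1(\itPi)$. By (\ref{E:Chen}), we have to compare $|p(\itPi)|^2$ with $Q_0(\itPi)^2$. We compare both with
\[
\pi^{-6d}\,|L^S(1,\itPi,\std\otimes\chi)|^2\ne0
\]
for an auxiliary totally odd character $\chi$ with $\chi^2\neq1$. For $Q_0(\itPi)$ this is the doubling method.

For $p(\itPi)$, we restrict the class to $\SL_2\times\SL_2$, as Harris and Kudla do in \cite{HK}. We pair it with a weight one Eisenstein series $g$ in the first variable and take a Fourier coefficient in the second. The result is algebraic, but it is not an Euler product. After solving a $\bar\partial$-equation on a Heisenberg group, we rewrite it as a finite sum of pairings of Fourier--Jacobi coefficients with products $\theta g$ of half-integral weight. A Hecke operator of the Jacobi group then isolates the Eisenstein part of $\theta g$, in the manner of Manin and Drinfeld. This part gives an integral of the type studied in \cite{GRS}, which unfolds to the standard $L$-value divided by $p(\itPi)$.

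The periods are defined in \S\,\ref{S:periods}, where the two comparisons are stated as Propositions \ref{P:generic} and \ref{P:holomorphic}. The theorems are derived from them in \S\,\ref{S:proof}. The propositions are proved in \S\S\,\ref{S:generic} and \ref{S:holomorphic}, and \S\,\ref{S:local} contains the local lemmas used in \S\,\ref{S:generic}.

\subsection{Notation}\label{SS:notation}

From now on $\itPi$ is stable. Write $\A=\A_\F$, and let $\mathfrak D$ be the discriminant of $\F$. At a finite place we use the usual symbols $\o_v,\varpi_v,q_v$. Let $\psi$ be the standard character of $\F\backslash\A$, with $\psi_v(x)=e^{2\pi ix}$ at real places.

The group $\GSp_{2n}$ is defined by $\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$, and $\nu$ is its similitude character. We write $(g_1,g_2)$ for the embedding $\Sp_{2n}\times\Sp_{2n}\to\Sp_{4n}$ that induces $(Z_1,Z_2)\mapsto\diag(Z_1,Z_2)$ on Siegel spaces. In $\SL_2$ put ${\bf m}(a)=\diag(a,a^{-1})$ and ${\bf n}(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, and let $B\supset N$ be the upper triangular and unipotent subgroups. The root subgroups of $\Sp_4$ are denoted by $U_\alpha$. Let $U$ be the maximal unipotent subgroup with simple roots $e_1-e_2$ and $2e_2$, and put $\psi_U(u)=\psi(u_{12}+u_{24})$.

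For $\sigma\in{\rm Aut}(\C)$, define $u_\sigma\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(u_\sigma x)$ on $\A_f$. Put
\[
\delta_\sigma=\diag(u_\sigma1_n,1_n),\qquad g^\sigma=\delta_\sigma g\delta_\sigma^{-1},\qquad {}^\sigma\!f(g^\sigma)=\sigma(f(g))
\]
for $g\in\Sp_{2n}(\A_f)$ and functions $f$ on $\Sp_{2n}(\A_f)$.

Let $\rho$ be complex conjugation and $\Q^{\cm}$ the compositum of all CM fields. It contains $\Q(\itPi)$, since ${}^{\rho\sigma}\!\itPi_f\simeq{}^\sigma\!\itPi_f^\vee\otimes|\nu|^{\sf w}\simeq{}^{\sigma\rho}\!\itPi_f$. If a number $x$ is attached to data such as $\itPi$ and $\chi$, let $x_\sigma$ be the number attached to the $\sigma$-conjugate data. We call $x$ \emph{equivariant} if $\sigma(x)=x_\sigma$ for all $\sigma$. Two symbols may change value from line to line:
\begin{itemize}
\item $\epsilon(\sigma)$ is a root of unity which equals $1$ whenever $\sigma$ fixes $\Q^\cm$;
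\item $c$ is a non-zero constant such that $|c|^2$ is rational and is the same for all conjugate data.
\end{itemize}
We shall often use the following observation:
\begin{equation}\label{E:abs}
\text{if the data are defined over $\Q^\cm$ and $\sigma(x)=\epsilon(\sigma)x_\sigma$ for all $\sigma$, then $|x|^2$ is equivariant.}
\end{equation}
Indeed, then $x\in\Q^\cm$, and so $\sigma(|x|^2)=|\sigma(x)|^2$.

\subsection{Measures}\label{SS:measures}

Adelic groups carry Tamagawa measures. On $N(\F_v)\backslash\SL_2(\F_v)$ we use $|a|_v^{-2}d^\times a\,dk$ in the coordinates ${\bf m}(a)k$. Here $\o_v^\times$ and the maximal compact subgroups have volume $1$, and at real places $a>0$ and $d^\times a=da/a$. Since $\zeta_\F^{(\infty)}(2m)\in\pi^{2md}\mathfrak D^{1/2}\Q^\times$, the measure on $N(\A)\backslash\SL_2(\A)$ is $c\,\pi^{-d}$ times the product of the local measures. For cusp forms with central character $\omega_\itPi$ we put
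\[
\<\phi,\phi'\>=\int_{\A^\times\GSp_4(\F)\backslash\GSp_4(\A)}\phi(g)\overline{\phi'(g)}\,|\nu(g)|^{-\sf w}\,dg.
\]

\subsection{Standard $L$-functions}\label{SS:std}

Fix a finite order Hecke character $\chi$ with $\chi^2\ne1$ and $\chi_v={\rm sgn}$ at all real places. Fix a finite set $S$ of places containing the real places, the divisors of $2\mathfrak D$, and the places where $\itPi$ or $\chi$ ramifies. We take $S$ so large that its set $S_f$ of finite places generates the narrow class group. Fix also $v_0\notin S$ with $\chi(\varpi_{v_0})^2\ne1$. These choices serve for all conjugates of $(\itPi,\chi)$.

The degree five $L$-function $L^S(s,\itPi,\std\otimes\chi)$ is holomorphic at $s=1$ because $\chi^2\ne1$ \cite{KR94}. By Kim's exterior square lift \cite{Kim}, its product with $L^S(s,\chi)$ is a product of standard $L$-functions of unitary cuspidal representations of general linear groups. Hence, by \cite{JS76},
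\begin{equation}\label{E:nonzero}
L^S(1,\itPi,\std\otimes\chi)\ne0.
\end{equation}
We also need the Siegel--Klingen theorem. If $m\ge1$ and $\mu$ is a finite order Hecke character with $\mu_v={\rm sgn}^m$ at all real places, then
\begin{equation}\label{E:SK}
\sigma\left(\frac{L^S(m,\mu)}{(2\pi i)^{md}\mathfrak D^{1/2}}\right)={}^\sigma\!\mu(u_\sigma)\,\frac{L^S(m,{}^\sigma\!\mu)}{(2\pi i)^{md}\mathfrak D^{1/2}}.
\end{equation}
In particular $|\pi^{-md}L^S(m,\mu)|^2$ is equivariant.

\section{Coherent cohomology and periods}\label{S:periods}

\subsection{Rational structures}\label{SS:rational}

Let $X_n$ be the tower of varieties $\Gamma\backslash\mathfrak H_n^d$, for congruence subgroups $\Gamma\subset\Sp_{2n}(\F)$. For a dominant weight $\kappa=(\kappa_v)_v$ of $\GL_n^d$, let $\bom^\kappa$ be the bundle obtained from the Hodge bundle $\bigoplus_v\bom_v$. We trivialize $\bom_v$ on $\mathfrak H_n^d$ by the forms $2\pi i\,dz_{v,j}$. The Kodaira--Spencer isomorphism sends $(2\pi i\,dz_a)(2\pi i\,dz_b)$ to $2\pi i\,dZ_{ab}$. Coherent cohomology is that of canonical or subcanonical extensions to toroidal compactifications, in the limit over levels. We use the following facts; see \cite{Harris86,Harris90,BHR,HK} and \cite[\S\,10]{Shimura00}.

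\begin{itemize}
\item[(R1)] There are $\sigma$-linear isomorphisms $\eta\mapsto{}^\sigma\!\eta$ from the cohomology of $\bom^\kappa$ to that of $\bom^{{}^\sigma\!\kappa}$, where ${}^\sigma\!\kappa_v=\kappa_{\sigma^{-1}\circ v}$. In degree $0$ they are given by the action of $\sigma$ on Fourier coefficients. They satisfy ${}^\sigma(g\eta)=g^\sigma\,{}^\sigma\!\eta$ for $g\in\Sp_{2n}(\A_f)$. They commute with cup products and with pull-back to $X_1\times X_1\subset X_2$, and they commute with the Serre trace up to a sign $\epsilon(\sigma)$.
\item[(R2)] Rapidly decreasing $\bar\partial$-closed forms define classes in subcanonical cohomology. On these classes the operations above are computed on forms, the trace being $(2\pi i)^{-\dim}\int$.
\item[(R3)] Let $H^j(\kappa,{\sf w})$ be the subcanonical cohomology, on the Shimura variety of ${\rm Res}_{\F/\Q}\GSp_4$, of the automorphic bundle of weight $(\kappa,{\sf w})$. Canonical models give $\sigma$-linear $\GSp_4(\A_f)$-equivariant isomorphisms $H^j(\kappa,{\sf w})\to H^j({}^\sigma\!\kappa,{\sf w})$, which define a rational structure over the field of definition of $\kappa$. On the neutral component $X_2$ the bundle is $\bom^\kappa$, and restriction to $X_2$ satisfies
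\[
{}^\sigma(\res\eta)=\epsilon(\sigma)\res(\delta_\sigma\,{}^\sigma\!\eta).
\]
Here $\eta$ has a central character, and $\epsilon(\sigma)$ is the value of its conjugate at a power of $u_\sigma$. The power depends only on the convention for canonical models.
\end{itemize}

The Hodge metric on $\bom_v$ has Gram matrix $4\pi\operatorname{Im}Z_v$. At the point $i1_n$ take the orthonormal frame $(4\pi)^{-1/2}2\pi i\,dz_{v,j}$ and the forms $d\bar Z_{v,ab}$, and transport them by $\Sp_{2n}(\F_\infty)$. In these frames, with monomial bases for symmetric powers, an $\bom^\kappa$-valued form is given by functions on $\Sp_{2n}(\F)\backslash\Sp_{2n}(\A)$. We call them its \emph{coordinates}. Writing $|\kappa|$ for the sum of all entries of $\kappa$, we note that
\begin{equation}\label{E:frame}
\text{the coordinates of a holomorphic form are $(4\pi)^{|\kappa|/2}$ times its usual adelic lift.}
\end{equation}

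\subsection{Periods}\label{SS:periods}

Put $\kappa^0=(k_v,r_v+2)_v$ and $\kappa^1=(k_v,2-r_v)_v$. Let $\itPi^{\rm hol}$ have finite part $\itPi_f$, and at infinity the holomorphic members, of weight $\kappa^0$, of the $L$-packets of the $\itPi_v$. For $j=0,1$, let $H_j(\itPi)$ be the $\itPi_f$-isotypic part of $H^{jd}(\kappa^j,{\sf w})$.

\begin{lemma}\label{L:mult}
We have $H_j(\itPi)\simeq\itPi_f$. Its classes are represented by cusp forms in $\itPi^{\rm hol}$ if $j=0$, and in $\itPi$ if $j=1$.
\end{lemma}

\begin{proof}
By \cite{Su}, automorphic forms compute the canonical cohomology. Since the transfer of $\itPi$ to $\GL_4$ is cuspidal, only cusp forms have the unramified Hecke eigenvalues of $\itPi$ or $\itPi^\vee$ \cite{JS81}. By Serre duality, the same cusp forms compute the corresponding part of the subcanonical cohomology. By Arthur's multiplicity formula for $\GSp_4$ \cite{GT}, the cuspidal representations with finite part $\itPi_f$ are those whose archimedean part lies in the $L$-packet of $\itPi_\infty$, each with multiplicity one. The lemma now follows from the cohomology of discrete series \cite[Theorem 3.2.1]{BHR}.
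\end{proof}

For $\eta\in H_j(\itPi)$, let $\phi_\eta$ be the cusp form on $\GSp_4(\A)$ such that $g\phi_\eta$ restricts to the highest weight coordinate of $\res(g\eta)$ for all $g\in\GSp_4(\A_f)$. The paramodular newforms of \cite{RS,Okazaki} span a line in $H_j(\itPi)$, which is defined over $\Q(\itPi)$. Choose a rational generator $\eta_j$, use ${}^\sigma\!\eta_j$ for ${}^\sigma\!\itPi$, and put
\[
Q_j(\itPi)=\<\phi_{\eta_j},\phi_{\eta_j}\>\qquad(j=0,1).
\]

The form $f_\itPi$ is the multiple of $\phi_{\eta_1}$ whose $\psi_U$-Whittaker function $\prod_vW_v^\circ$ is normalized as follows. At a finite place, $W_v^\circ(\diag(a^3,a^2,1,a))=1$ for a generator $a$ of the inverse different. At a real place, with $(k,r)=(k_v,r_v)$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$,
\begin{equation}\label{E:MB}
\begin{split}
W_v^\circ(1)=e^{-2\pi}\iint\frac{ds_1\,ds_2}{(2\pi i)^2}\,&2^{-s_1-s_2}\,\Gamma_\R(s_1+k+1)\Gamma_\R(r-s_2)\\
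&\times\Gamma_\R(s_1+s_2+k+r+2)\Gamma_\R(s_1+s_2+k-r+2),
\end{split}
\end{equation}
along vertical lines on which all four arguments have positive real part.

In \cite{Chen} the character $\psi_U^{-1}$ is used, and the newform is, up to sign, the right translate of $f_\itPi$ by $\diag(-1,-1,1,1)_\infty$. Comparing Whittaker functions shows that the bilinear norm used there is $(-1)^{\sum r_v}\mathfrak D^{3\sf w}\<f_\itPi,f_\itPi\>$. Moreover, with $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$,
\[
\frac{L(1,\itPi_v,\Ad)}{\Gamma_\R(2)\Gamma_\R(4)}
=\pi\,\Gamma_\C(k)\Gamma_\C(r+1)\Gamma_\C(k+r)\Gamma_\C(k-r)\in\pi^{-3k-r}\Q^\times.
\]
So (\ref{E:Chen}) is indeed a restatement of \cite[Theorem 1.1]{Chen}.

Define $p(\itPi)\in\C^\times$ by
\begin{equation}\label{E:p}
\pi^{e/2}f_\itPi=p(\itPi)\,\phi_{\eta_1}.
\end{equation}

\begin{prop}\label{P:generic}
The number $\bigl|L^S(1,\itPi,\std\otimes\chi)\big/\pi^{3d}p(\itPi)\bigr|^2$ is equivariant.
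\end{prop}

\begin{prop}\label{P:holomorphic}
The number $\bigl|L^S(1,\itPi,\std\otimes\chi)\big/\pi^{3d}Q_0(\itPi)\bigr|^2$ is equivariant.
\end{prop}

These are proved in \S\,\ref{S:generic} and \S\,\ref{S:holomorphic}, respectively.

\section{Proof of Main Theorems}\label{S:proof}

\subsection{Proof of Theorem \ref{T:main}}

By (\ref{E:nonzero}) and Propositions \ref{P:generic} and \ref{P:holomorphic}, the number $|p(\itPi)|^2/Q_0(\itPi)^2$ is equivariant. By (\ref{E:p}) it equals
\[
\frac{\pi^e\<f_\itPi,f_\itPi\>}{Q_0(\itPi)^2Q_1(\itPi)}.
\]
Multiplying by (\ref{E:Chen}) gives the theorem.\qed

\subsection{Deligne's period}\label{SS:Deligne}

Let $\F=\Q$ and $t=k+r-4$. Let $\mathcal V$ be the local system of highest weight $(k-3,r-1)$ in the $t$-th tensor power of the relative $H^1$ of the universal abelian surface. We twist the action of $\GSp_4(\A_f)$ by an integral power of $|\nu|$ so that it matches $\sf w$. Let $\itPi_{f,E}$ be the $E$-model of $\itPi_f$ generated by the newform. In each realization,
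\[
M={\rm Hom}_{\GSp_4(\A_f)}\bigl(\itPi_{f,E},\,H^3_!(\mathcal V)\otimes E\bigr).
\]
By the multiplicity formula used in Lemma \ref{L:mult}, $M$ has rank four and four distinct Hodge types.

We recall the description of its Hodge structure \cite[Chapter VI]{FC}, \cite{HZ}. The first two graded pieces of the Hodge filtration on the $\itPi_f$-part of $H_!^3$ are $H_0(\itPi)$ and $H_1(\itPi)$, compatibly with rational structures. The identifications are induced by inclusions $\bom^{\kappa^j}\subset\Omega^{3-j}\otimes{\rm gr}\,\mathcal V$, which are built from the Kodaira--Spencer map by tensor operations over $\Q$. Together with the smooth Hodge splitting of $\mathcal V$, they carry the cuspidal representatives to harmonic forms of pure type. In this way we regard $H_j(\itPi)$ as a subspace of $H^3_!$.

Let $\Tr(\alpha\cup\beta)$ be the de Rham Poincar\'e pairing, divided by the index of the level. Let $\bar\beta$ be the complex conjugate of $\beta$ for the Betti real structure, and $F_\infty$ the real Frobenius. Then $F_\infty\beta=\overline{{}^\rho\!\beta}$, where $\rho$ acts through the de Rham structure \cite[\S\,1.4]{Deligne}.

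\begin{lemma}\label{L:Hodge}
There is $c_j\in\Q^\times$, depending only on $j,k,r$, such that $\Tr(\alpha\cup\bar\beta)=c_j\<\phi_\alpha,\phi_\beta\>$ for $\alpha,\beta\in H_j(\itPi)$.
\end{lemma}

\begin{proof}
The de Rham polarization pairs $2\pi i\,dz_a$ with $\overline{2\pi i\,dz_b}$ to $\pm4\pi\operatorname{Im}Z_{ab}$, so it induces the Hodge metric. At $i1_2$, the Kodaira--Spencer map sends products of two frame vectors to $\frac i2dZ_{ab}$. Hence $(2\pi i)^{-3}\alpha\wedge\bar\beta$ is $\pi^{-3}\det(Y)^{-3}dX\,dY$ times a rational multiple of the pointwise inner product of $\alpha$ and $\beta$, where $Z=X+iY$. This measure gives $\Sp_4(\Z)\backslash\mathfrak H_2$ rational volume. By Schur orthogonality for ${\rm U}(2)$, replacing the pointwise inner product by the product of the highest weight coordinates changes the integral by a rational factor.
\end{proof}

Write $\omega_\itPi=\omega_0|\ |^{\sf w}$. Let $N_0$ be the $\omega_0^{-1}\circ\nu$-eigenspace in $H^0\otimes E$; it is an Artin motive of rank one. Since $\itPi^\vee\simeq\itPi\otimes\omega_\itPi^{-1}\circ\nu$, there is a non-zero bilinear form $(\ ,\ )$ on $\itPi_{f,E}$ with multiplier $\omega_\itPi\circ\nu$, unique up to scalars. The formula
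\[
\Tr\bigl(x(a)\cup y(b)\cup n\bigr)=(a,b)\,\Psi(x,y,n)
\]
defines a perfect pairing $\Psi:M\otimes M\otimes N_0\to E(-t-3)$, which is symmetric or alternating in $x,y$.

Fix a de Rham generator $n_0$ of $N_0$, and write $\Psi(x,y)=\Psi(x,y,n_0)$. On $N_0$, the involution $F_\infty$ acts by $\omega_{\itPi_\infty}(-1)=(-1)^t$. Thus $\Psi(F_\infty x,F_\infty y)=-\Psi(x,y)$. If $x\neq0$ has pure Hodge type, then $\Psi(x,F_\infty x)\ne0$ and $\Psi(F_\infty x,x)=-\Psi(x,F_\infty x)$. So $\Psi$ is alternating.

Choose an $E$-basis $x_0,\dots,x_3$ of ${\rm gr}\,M_{\rm dR}$, in decreasing Hodge order, with $\Psi(x_0,x_3)=\Psi(x_1,x_2)=1$. Lift it to the Hodge decomposition of $M\otimes_\Q\C$. Then
\[
F_\infty x_j=P_j\,x_{3-j}\quad(j=0,1),\qquad P_j=\Psi(x_j,F_\infty x_j)\in(E\otimes\C)^\times.
\]

\begin{lemma}\label{L:PQ}
For $j=0,1$ we have $P_j\in E^\times\cdot(Q_j({}^\sigma\!\itPi))_\sigma$.
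\end{lemma}

\begin{proof}
Take $a,b\in\itPi_{f,E}$ with $(a,b)=1$. The classes $\alpha=x_j(a)\cup n_0$ and $\beta={}^\rho(x_j(b))$ are $E$-rational elements of $H_j({}^\rho\!\itPi)$. As $\rho\sigma=\sigma\rho$ on $E$, Lemma \ref{L:Hodge} shows that the $\sigma$-component of $P_j$ is $c_j\<\phi_{{}^\sigma\!\alpha},\phi_{{}^\sigma\!\beta}\>$.

Both classes are $E$-linear combinations of translates of $\eta={}^\rho\eta_j$. The ratio $\<g\phi_\eta,\phi_\eta\>/\<\phi_\eta,\phi_\eta\>$ is the eigenvalue on $\eta$ of $g$ followed by averaging over the level group, so it is equivariant. Hence $P_j\in E^\times(Q_j({}^{\rho\sigma}\!\itPi))_\sigma$. Finally $Q_j({}^{\rho\sigma}\!\itPi)=Q_j({}^\sigma\!\itPi)$, because $\beta\mapsto\overline{F_\infty\beta}$ preserves norms.
\end{proof}

\begin{lemma}\label{L:c+}
We have $c^+(\Ad(M)(1))\in E^\times\cdot(2\pi i)^6P_0^2P_1$.
\end{lemma}

\begin{proof}
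Put $\mathfrak g=\Ad(M)$. By definition, $c^+(\mathfrak g(1))$ is $(2\pi i)^6$ times the determinant of
\[
\mathfrak g_B^-\otimes\C\longrightarrow(\mathfrak g_{\rm dR}/{\rm Fil}^1)\otimes\C
\]
in $E$-rational bases. Both sides have rank six. The eigenspaces $M_B^\pm$ of $F_\infty$ are Lagrangian. So $\mathfrak g_B^-$ is the sum of the two opposite Siegel nilradicals, which are dual under the trace form. A basis of one, followed by the dual basis of the other, gives a generator $\tau$ of $\bigwedge^6\mathfrak g_B^-$ which is independent of the basis. It can therefore be computed in any complex basis.

Work in one component of $E\otimes\C$, and put $y_j=P_j^{-1/2}x_j$ and $y_{3-j}=P_j^{1/2}x_{3-j}$ for $j=0,1$. In the basis $(y_j)$, the form $\Psi$, the involution $F_\infty$ and the filtration are given by fixed rational data. Hence $\tau$ maps to a fixed non-zero rational multiple of the wedge of the two simple coroots and the four negative root vectors attached to $(y_j)$. The corresponding wedge for $(x_j)$ is an $E$-generator of $\bigwedge^6(\mathfrak g_{\rm dR}/{\rm Fil}^1)$. The negative root vectors for $(y_j)$ are those for $(x_j)$ multiplied by
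\[
P_0,\qquad P_1,\qquad P_0^{1/2}P_1^{1/2},\qquad P_0^{1/2}P_1^{-1/2}.
\]
The product of these factors is $P_0^2P_1$.
\end{proof}

Theorem \ref{T:Deligne} follows from Theorem \ref{T:main}, Lemmas \ref{L:PQ} and \ref{L:c+}, and the non-vanishing of $L(1,\itPi,\Ad)$ \cite[\S\,1.6]{Chen}.

\section{Standard $L$-values and Whittaker periods}\label{S:generic}

\subsection{An algebraic functional}

At a real place, identify the minimal ${\rm U}(2)$-type of $D_{(k,-r)}$ with the binary forms of degree $k+r$. Let $\xi_0,\dots,\xi_{k+r}$ be the monomials, so that $\xi_j$ has weight $(k-j,j-r)$. For $\eta\in H_1(\itPi)$ and a smooth vector $\xi\in\bigotimes_vD_{(k_v,-r_v)}$, let $\phi_{\eta,\xi}\in\itPi$ be obtained from $\phi_\eta$ by replacing $\bigotimes_v\xi_0$ with $\xi$.

The cocycle that represents $\eta$ is given at each real place by the multiplication map $\Sym^2\otimes\Sym^{k+r-2}\to\Sym^{k+r}$. So every coordinate of $\res\eta$ is the restriction of $c\,\phi_{\eta,\xi}$, where $\xi$ is the product of monomials of the same weight. We put $\xi^*=\bigotimes_v\xi_{k_v+1}$. It has weight $(-1,\ell_v)_v$, where $\ell_v=k_v-r_v+1$.

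Let $g$ be a holomorphic Hilbert modular form of parallel weight one on $\SL_2$; we also write $g$ for its usual adelic lift. Since $2-r_v\le1\le k_v$, the line bundle $\bom^1\boxtimes\bom^\ell$ is a summand of $\bom^{\kappa^1}$ on $X_1\times X_1$. Project the pull-back of $\res\eta$ to this summand, and take the K\"unneth component in $H^d\otimes H^0$. Pair its first factor with $g$ by Serre duality, dividing by the index of the level. The result is a holomorphic form of weight $\ell$. Let $\Lambda(\eta,g)$ be its Fourier coefficient of index $1$. By (R1) and (R3),
\begin{equation}\label{E:Lambda Galois}
\sigma\Lambda(\eta,g)=\epsilon(\sigma)\,\Lambda(\delta_\sigma{}^\sigma\!\eta,{}^\sigma\!g),
\end{equation}
with $\epsilon(\sigma)$ independent of $\eta$ and $g$.

For $\phi\in\itPi$ put
\[
\phi^\psi(x)=\int_{\F\backslash\A}\phi\bigl((1,{\bf n}(y))x\bigr)\psi(-y)\,dy,\qquad
\mathcal I(\phi,g)=\int_{\SL_2(\F)\backslash\SL_2(\A)}\phi^\psi((h,1))\,g(h)\,dh.
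\]
The hyperbolic volume of $\Gamma\backslash\mathfrak H_1^d$ lies in $\pi^d\Q^\times$. So, by (R2), the Serre pairing is $c$ times the Tamagawa integral of the product of the coordinates. Applying (\ref{E:frame}) to $g$ and to the form of weight $\ell$, we obtain
\begin{equation}\label{E:Lambda}
\Lambda(\eta,g)=c\prod_{v\mid\infty}\bigl(e^{2\pi}\pi^{-(k_v-r_v)/2}\bigr)\cdot\mathcal I(\phi_{\eta,\xi^*},g),
\end{equation}
with $c$ independent of $\eta$ and $g$.

\subsection{The Eisenstein part}

Let $\eta\mapsto W_\eta$ be the isomorphism from $H_1(\itPi)$ to the Whittaker model of $\itPi_f$ that sends $\eta_1$ to $\prod_{v\nmid\infty}W_v^\circ$. Then
\begin{equation}\label{E:W Galois}
W_{{}^\sigma\!\eta}(x)=\sigma\bigl(W_\eta(\diag(u_\sigma^{-3},u_\sigma^{-2},1,u_\sigma^{-1})x)\bigr),
\end{equation}
because both sides are $\sigma$-linear and $\GSp_4(\A_f)$-equivariant in $\eta$ and agree at $\eta_1$.

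Let $I(\chi)$ be the space of smooth functions $f$ on $\SL_2(\A_f)$ with $f({\bf n}(x){\bf m}(a)h)=\chi(a)|a|f(h)$. We extend $f$ to $\SL_2(\A)$ by the function $f_v(h)=(h_{21}i+h_{22})^{-1}$ at each real place. Let $f_s$ be the standard section with exponent $s$ and $f_1=f$. For a local Whittaker function $W_v$ put
\[
Z_v(s,W_v,f_v)=\int_{N(\F_v)\backslash\SL_2(\F_v)}W_v((h,1))\,f_{v,s}(h)\,dh.
\]
We call a pair $(\eta,f)$ \emph{good} if $W_\eta=\prod_vW_v$ and $f=\prod_vf_v$ are spherical with value $1$ at the identity outside $S$, and the integrand of $Z_v$ has compact support for $v\in S_f$.

Let $\mathcal N=U_{e_2-e_1}U_{e_1+e_2}U_{2e_2}$. It is a Heisenberg group with center $U_{2e_2}$, and $J=(\SL_2,1)\ltimes\mathcal N$ is a Jacobi group. Write $\o,\varpi,q$ for the data at $v_0$. On $J(\o)$-fixed vectors define
\[
\mathcal T=\int_{J(\o)}x\cdot({\bf m}(\varpi),1)\,dx,\qquad\text{and put}\qquad t(\chi)=\frac{\chi(\varpi)+q\chi(\varpi)^{-1}}{q^2+q},
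\]
where ${\rm vol}(J(\o))=1$. By the choice of $v_0$, the number $t(\chi)$ is not real.

\begin{prop}\label{P:Eis}
Let $(\eta,f)$ be good. Let $g$ be holomorphic of weight one and $\SL_2(\o)$-invariant, with constant term $f+f'$ for some $f'\in I(\chi^{-1})$. Then there are unique numbers $x_t$, indexed by $t\in\C$ and almost all zero, such that
\[
\Lambda(\mathcal T^n\eta,g)=\sum_tx_t\,t^n\qquad(n\ge0).
\]
Moreover,
\[
x_{t(\chi)}=c\,\frac{L^S(1,\itPi,\std\otimes\chi)}{\pi^dL^S(2,\chi^2)\,p(\itPi)}\prod_{v\in S_f}Z_v(1,W_v,f_v).
\]
\end{prop}

\begin{proof}
Uniqueness is the linear independence of distinct geometric sequences.

\emph{Step 1: changing the archimedean vector.} For a real place $v$, let $L_v$ be the lowering operator of the first $\SL_2$. Let $Y_v\in{\rm Lie}(\mathcal N)_\C$ be a non-zero vector of weight $-1$ for the first $\SO(2)$. Put
\[
\xi^\flat=\bigotimes_v(\xi_{k_v+1}-L_v\xi_v'),\qquad\phi=\phi_{\eta,\xi^\flat},
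\]
with $\xi'_v$ as in Lemma \ref{L:dbar}. Then $\phi^\psi\vert_{J(\A)}$ is killed by $Y_v^{r_v}$ for all $v$. Since $L_vg=0$, integration by parts gives $\mathcal I(\mathcal T^n\phi_{\eta,\xi^*},g)=\mathcal I(\mathcal T^n\phi,g)$.

\emph{Step 2: theta decomposition.} Let $\omega$ be the Weil representation, with central character $\psi$, of the metaplectic cover of $J(\A)$ on $\mathcal S(\A)$. We use the model in which $U_{e_1+e_2}$ acts by multiplication by characters. Put $\theta_\varphi(x)=\sum_{\gamma\in\F}\omega(x)\varphi(\gamma)$. At a real place $Y_v$ is the annihilation operator, and the Hermite function of degree $j$ has weight $j+\frac12$.

Choose an open compact subgroup of $\mathcal N(\A_f)$ which fixes $\phi$ and has component $\mathcal N(\o)$ at $v_0$. The vectors in $\mathcal S(\A)$ fixed by it and killed by all $Y_v^{r_v}$ form a finite-dimensional space. Take an orthonormal basis $\mathcal B$ of this space whose members are Hermite functions at infinity and equal to $\mathbb I_\o$ at $v_0$. By the Stone--von Neumann theorem,
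\begin{equation}\label{E:theta}
\phi^\psi(nh)=\sum_{\varphi\in\mathcal B}\phi_\varphi(h)\,\theta_\varphi(nh),\qquad
\phi_\varphi(h)=\int_{\mathcal N(\F)\backslash\mathcal N(\A)}\phi(nh)\overline{\theta_\varphi(nh)}\,dn.
\end{equation}
The functions $\phi_\varphi$ are genuine and rapidly decreasing. The same expansion holds for $\mathcal T^n\phi$.

\emph{Step 3: the products $\theta_\varphi g$.} For $\varphi\in\mathcal B$ consider the Eisenstein series
\[
\widetilde E(h,s;\varphi,f)=\sum_{\gamma\in B(\F)\backslash\SL_2(\F)}\omega(\gamma h)\varphi(0)\,f_s(\gamma h).
\]
Its constant term is $\omega(h)\varphi(0)f_s(h)$ plus an intertwining term (cf.\ \cite{Shimura85}). Put $s'=s-\frac12$. The intertwining term is a ratio $L(2s',\chi^2)/L(2s'+1,\chi^2)$ of partial $L$-functions, times finitely many local integrals that converge for ${\rm Re}(s')>0$. At a real place of weight $\kappa$, the local integral is
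\[
\Gamma(s')\,\Gamma\bigl(\tfrac{s'+1+\kappa}2\bigr)^{-1}\Gamma\bigl(\tfrac{s'+1-\kappa}2\bigr)^{-1}
\]
up to an exponential factor. The section is zero unless all the Hermite degrees are even, and then $\kappa\in\frac32+2\Z_{\ge0}$. Since $\chi^2\ne1$, the intertwining term therefore vanishes at $s=1$, and $\widetilde E$ is holomorphic there. The same applies to $f'$.

The product $\theta_\varphi g$ is killed by a power of each $L_v$, so it is an automorphic form. Its constant term is $\omega(h)\varphi(0)(f+f')(h)$, because $g$ has no Fourier coefficient of index $-\gamma^2\ne0$. Hence
\begin{equation}\label{E:split}
\theta_\varphi g=\widetilde E(1;\varphi,f)+\widetilde E(1;\varphi,f')+(\text{a cusp form}).
\end{equation}

\emph{Step 4: the Hecke operator.} At $v_0$ put $\beta(x)=\<\omega(x)\mathbb I_\o,\mathbb I_\o\>$ and $C=\SL_2(\o){\bf m}(\varpi)\SL_2(\o)$, and give $C$ volume $1$. The $\mathcal N(\o)$-fixed vectors of $\omega$ are the multiples of $\mathbb I_\o$. So (\ref{E:theta}) gives $(\mathcal T\phi)_\varphi(h)=\int_C\beta(x)\phi_\varphi(hx)\,dx$. As $C=C^{-1}$ and $\beta(x^{-1})=\overline{\beta(x)}$, it follows that
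\[
\mathcal I(\mathcal T^n\phi,g)=\sum_{\varphi\in\mathcal B}\int_{\SL_2(\F)\backslash\SL_2(\A)}\phi_\varphi\cdot\widetilde{\mathcal T}^n(\theta_\varphi g)\,dh,
\qquad\widetilde{\mathcal T}G(h)=\int_C\overline{\beta(x)}\,G(hx)\,dx.
\]
For the same reasons $\widetilde{\mathcal T}$ is self-adjoint. So the cusp form in (\ref{E:split}) is a finite sum of eigenfunctions with real eigenvalues.

To find the eigenvalue on $\omega(h)\varphi(0)f(h)$, evaluate at $h=1$ using the $q^2+q$ cosets in $C$.
\begin{itemize}
\item The $q^2$ cosets of ${\bf n}(x){\bf m}(\varpi)$, for $x\in\o/\varpi^2$, each contribute $q^{-2}\chi(\varpi)$.
\item The coset of ${\bf m}(\varpi^{-1})$ contributes $q\chi(\varpi)^{-1}$.
\item The cosets of ${\bf n}(x/\varpi)$, for $x\in(\o/\varpi)^\times$, contribute quadratic Gauss sums with total $0$.
\end{itemize}
Thus the two Eisenstein series in (\ref{E:split}) have eigenvalues $t(\chi)$ and $t(\chi^{-1})=\overline{t(\chi)}$. This proves the first assertion. Since $t(\chi)$ is not real, only the first term of (\ref{E:split}) contributes to the coefficient of $t(\chi)^n$.

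\emph{Step 5: unfolding.} By (\ref{E:theta}), the sum $\sum_\varphi\phi_\varphi(h)\,\omega(h)\varphi(0)$ is the constant term of $\phi^\psi$ along $U_{e_1+e_2}$. Take its constant term along $U_{2e_1}=(N,1)$, and expand along $U_{e_1-e_2}$. By cuspidality the result is $\sum_{\gamma\in\F^\times}W_\phi(({\bf m}(\gamma)h,1))$, where $W_\phi$ is the Whittaker function of $\phi$. Hence, for ${\rm Re}(s)$ large,
\[
\sum_{\varphi\in\mathcal B}\int_{\SL_2(\F)\backslash\SL_2(\A)}\phi_\varphi(h)\widetilde E(h,s;\varphi,f)\,dh=\int_{N(\A)\backslash\SL_2(\A)}W_\phi((h,1))f_s(h)\,dh.
\]
By (\ref{E:p}), \S\,\ref{SS:measures} and Lemma \ref{L:finite}-(1), the right-hand side is
\[
\frac{c\,\pi^{e/2-d}}{p(\itPi)}\cdot\frac{L^S(s,\itPi,\std\otimes\chi)}{L^S(2s,\chi^2)}\prod_{v\in S_f}Z_v(s,W_v,f_v)\prod_{v\mid\infty}Z_v(s,W_{\xi_v^\flat},f_v).
\]
Now continue to $s=1$. By Lemma \ref{L:real}, the last product becomes $c\prod_ve^{-2\pi}\pi^{-k_v-r_v}$. Taking (\ref{E:Lambda}) into account, the exponent of $\pi$ at a real place is
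\[
\tfrac12(3k+r)-1-(k+r)-\tfrac12(k-r)=-1.
\]
This gives the formula for $x_{t(\chi)}$.
\end{proof}

\subsection{Proof of Proposition \ref{P:generic}}

By Lemma \ref{L:finite}-(2) there is a good pair $(\eta,f)$, defined over $\Q^\cm$, with
\[
Z_S=\prod_{v\in S_f}Z_v(1,W_v,f_v)\ne0.
\]
Let $g$ be the Eisenstein series attached to $f_s$, evaluated at the point $s=1$ of the unitary axis. It is killed by every $L_v$, as $f$ is, and it satisfies the hypothesis of Proposition \ref{P:Eis}.

By Lemma \ref{L:finite}-(3), the pair $(\delta_\sigma{}^\sigma\!\eta,{}^\sigma\!f)$ is good for $({}^\sigma\!\itPi,{}^\sigma\!\chi)$. By (R1), the form ${}^\sigma\!g$ is $\SL_2(\o)$-invariant with constant term ${}^\sigma\!f+{}^\sigma\!f'$. The operator $\mathcal T$ commutes with $\eta\mapsto\delta_\sigma{}^\sigma\!\eta$, and $\sigma(t(\chi))=t({}^\sigma\!\chi)$. Apply (\ref{E:Lambda Galois}) to all the classes $\mathcal T^n\eta$. By the uniqueness in Proposition \ref{P:Eis}, the number $x=x_{t(\chi)}$ satisfies $\sigma(x)=\epsilon(\sigma)x_\sigma$.

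This number depends only on $(\eta,f)$, so $|x|^2$ is equivariant by (\ref{E:abs}). The same holds for $|Z_S|^2$ by Lemma \ref{L:finite}-(3), and for $|\pi^{-2d}L^S(2,\chi^2)|^2$ by (\ref{E:SK}). The proposition follows from the formula for $x_{t(\chi)}$.\qed

\section{Standard $L$-values and holomorphic forms}\label{S:holomorphic}

Proposition \ref{P:holomorphic} belongs to a well-known family of results; see \cite{Shimura00,Liu,HoK}. We include a proof by the usual method, because we need all vector weights, all totally real fields and the action of ${\rm Aut}(\C)$ at the same time.

\subsection{Siegel Eisenstein series}

Let $P$ be the Siegel parabolic subgroup of $\Sp_8$, and let $I_8(s,\chi)$ be the representation of $\Sp_8(\A_f)$ obtained by normalized induction from $\chi|\ |^s\circ\det$. At real places take the standard section of scalar weight $3$. At $s=\frac12$ it is $F_v^\circ\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)=\det(Ci+D)^{-3}$.

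Since $\chi^2\ne1$, the Eisenstein series has no pole at $s=\frac12$ \cite{KR94}. It gives an intertwining map $F\mapsto E(F)$ from $I_8(\frac12,\chi)$ to holomorphic forms of weight $3$. Put
\[
b^S(\chi)=L^S(3,\chi)L^S(2,\chi^2)L^S(4,\chi^2).
\]

\begin{lemma}\label{L:Siegel}
We have ${}^\sigma\!E(F)=\epsilon(\sigma)E({}^\sigma\!F)$, with $\epsilon(\sigma)$ independent of $F$.
\end{lemma}

\begin{proof}
By (R1) it suffices to check this on generators. Let $S'\supset S\cup\{v_0\}$ be finite, and let $\Phi=\bigotimes\Phi_v$ be a Schwartz function on $\Sym_4(\F_{S'_f})$ whose Fourier transform at $v_0$ is supported on invertible matrices. Let $F_\Phi$ be the normalized spherical section outside $S'$. At $S_f'$ let it be supported on the big cell, with value $\Phi(X)$ at $\left(\begin{smallmatrix}0&-1\\1&X\end{smallmatrix}\right)$. The translates of these sections span $I_8(\frac12,\chi)$. Indeed, translates of the big cell cover the flag variety, and the local representation at $v_0$ is irreducible \cite{KR92}.

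Only the big cell contributes to the Fourier coefficients $a_T$ of $E(F_\Phi)$, and $a_T=0$ for singular $T$. The local integrals for non-singular $T$ are given in \cite[\S\,16]{Shimura00}. Let $\chi_T$ be the quadratic character attached to $\det T$, and note that $\chi\chi_T\neq1$. Then $a_T=0$ unless $T$ is totally positive definite, in which case
\[
a_T=c_0\,\pi^{8d}\,{\rm N}_{\F/\Q}(\det T)^{1/2}\,\frac{L^{S'}(1,\chi\chi_T)}{b^{S'}(\chi)}\,\widehat\Phi(T)\prod_{v\notin S'}R_{T,v}(\chi(\varpi_v)).
\]
Here $c_0\in\Q^\times$ and $R_{T,v}\in\Q[X]$ do not depend on $\chi$, and $R_{T,v}=1$ for almost all $v$.

Apply (\ref{E:SK}). The powers of $\pi$ cancel. The only root of unity that depends on $T$ is $\chi_T(u_\sigma)$, and this is also the sign by which $\sigma$ acts on ${\rm N}_{\F/\Q}(\det T)^{1/2}$. Put $\Phi'(u_\sigma X)=\sigma(\Phi(X))$, so that $\widehat{\Phi'}=\sigma\circ\widehat\Phi$. We obtain ${}^\sigma\!E(F_\Phi)=\epsilon(\sigma)E(F_{\Phi'})$. Finally ${}^\sigma\!F_\Phi={}^\sigma\!\chi(u_\sigma)^{-4}F_{\Phi'}$.
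\end{proof}

\subsection{Proof of Proposition \ref{P:holomorphic}}

Choose $t_j=\diag(a_j,a_j,1,1)$ with $a_j\in\F_{S_f}^\times$ representing $\A^\times/\F^\times\A^{\times2}\widehat\o^\times$. Let $(\ ,\ )$ be the inner product of highest weight coordinates on $\Sp_4(\F)\backslash\Sp_4(\A)$. The newform is fixed by $\diag(u,u,1,1)$ for $u\in\widehat\o^\times$, so
\begin{equation}\label{E:components}
Q_0(\itPi)=\sum_jm_j\bigl(\res(t_j\eta_0),\res(t_j\eta_0)\bigr)
\end{equation}
with positive rational numbers $m_j$, which are the same for all conjugates.

Let $K=K_{S_f}\prod_{v\notin S}\Sp_4(\o_v)$ be a principal congruence subgroup fixing all the $\res(t_j\eta_0)$. In the holomorphic forms of weight $\kappa^0$ and level $K$, let $V$ be the generalized eigenspace of the Hecke operators outside $S$ that belongs to $\itPi$. It consists of cusp forms. Indeed, a non-zero constant term would force a standard Satake parameter of absolute value $q_w^{r_v}\ge q_w$ at places $w\notin S$, which the bound of \cite{JS81} for $\GL_4$ excludes. The space $V$ is orthogonal to the other generalized eigenspaces, and it has a basis $(F_a)$ with Fourier coefficients in $\Q^\cm$.

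Let $D_v$ be the holomorphic discrete series of weight $\kappa_v^0$. The module generated by $F_v^\circ$ contains $D_v\boxtimes D_v$ on restriction to $\Sp_4\times\Sp_4$ \cite{KV}. The highest weight vector in its lowest $K$-type is $\mathcal D_vF_v^\circ$, where $\mathcal D_v\in\Sym^{n_v}(\mathfrak p^+)$ is defined over $\Q(i)$ and $n_v=|\kappa_v^0|-6$. In classical terms \cite{Ibukiyama}, there are vector-valued homogeneous polynomials $R_v$ of degree $n_v$, with rational coefficients, such that
\[
\mathcal K(F)(Z_1,Z_2)=\sum_Ta_T(E(F))\bigotimes_{v\mid\infty}R_v(T_v)\,e^{2\pi i\operatorname{tr}(T\diag(Z_1,Z_2))}
\]
is a holomorphic form of weight $\kappa^0\boxtimes\kappa^0$. Each derivative produces a factor $2\pi i$. So, by (\ref{E:frame}), the highest weight coordinate of $\mathcal K(F)$ is $c\,\pi^{6d}$ times the restriction of the Eisenstein series attached to $F^*=\bigotimes_v\mathcal D_vF_v^\circ\otimes F$.

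Let $g^\flat$ be the conjugate of $g$ by $\diag(-1,-1,1,1)$. The highest weight coordinate of ${}^\rho\!F_b$ is $\overline{F_b(g^\flat)}$. Let $\gamma\in\Sp_8(\Z)$ represent the open orbit of $\Sp_4\times\Sp_4$ on $P\backslash\Sp_8$, with stabilizer $\{(g,g^\flat)\}$. Take $F$ spherical outside $S$. At $S_f$ take it supported on $P\gamma(K_{S_f},1)$, with value $1$ on $\gamma(K_{S_f},1)$. Since $\gamma^\sigma\in P(\widehat\Z)\gamma$, the section ${}^\sigma\!F$ is $\epsilon(\sigma)$ times the corresponding section for ${}^\sigma\!\chi$.

By the doubling identity \cite{PSR}, continued to $s=\frac12$,
\[
\bigl(\mathcal K(F),F_a\otimes{}^\rho\!F_b\bigr)=c\,\pi^{6d}\int_{\Sp_4(\A)}F^*(\gamma(g,1))\,\overline{(gF_a,F_b)}\,dg.
\]
The places outside $S$ contribute $L^S(1,\itPi,\std\otimes\chi)/b^S(\chi)$, and those in $S_f$ contribute ${\rm vol}(K_{S_f})$.

At a real place the integral converges absolutely \cite[Lemma 9.5]{GI}. Evaluation at $\gamma$ is a functional on $D_v\boxtimes D_v$ invariant under the stabilizer of $P\gamma$. So $g\mapsto\mathcal D_vF_v^\circ(\gamma(g,1))$ is $z_v=\mathcal D_vF_v^\circ(\gamma)$ times the matrix coefficient of a unit highest weight vector. We have $z_v\in\Q(i)$. Also $z_v\ne0$, since otherwise $\mathcal D_vF_v^\circ$ would vanish on the dense orbit. By Schur orthogonality the local integral is $z_v/\deg(D_v)$. The formal degree $\deg(D_v)$ is rational for the Euler--Poincar\'e measure. The Tamagawa measure is a rational multiple of the product of these measures with those giving $\Sp_4(\o_v)$ volume $1$. Therefore
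\[
\bigl(\mathcal K(F),F_a\otimes{}^\rho\!F_b\bigr)=C\,(F_b,F_a),\qquad C=c\,\pi^{6d}\,\frac{L^S(1,\itPi,\std\otimes\chi)}{b^S(\chi)}\ne0.
\]

Write the component of $\mathcal K(F)$ in $V\otimes{}^\rho V$ as $\sum A_{ab}F_a\otimes{}^\rho\!F_b$, and put $G_{ab}=(F_b,F_a)$. The last identity reads $GAG=CG$, that is, $G/C=A^{-1}$. Projection to Hecke eigenspaces commutes with $\sigma$. So Lemma \ref{L:Siegel} gives $\sigma(A)=\epsilon(\sigma)A_\sigma$, and hence
\[
\sigma\bigl((F',F')/C\bigr)=\epsilon(\sigma)\,({}^\sigma\!F',{}^\sigma\!F')/C_\sigma
\]
for all $F'\in V$ defined over $\Q^\cm$, with $\epsilon(\sigma)$ independent of $F'$. By (R3) and (\ref{E:components}), the same relation holds for $Q_0(\itPi)/C$. Now (\ref{E:abs}) shows that $|Q_0(\itPi)/C|^2$ is equivariant. Since $|\pi^{-9d}b^S(\chi)|^2$ is equivariant by (\ref{E:SK}), the proposition follows.\qed

\section{Local Zeta Integrals}\label{S:local}

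\subsection{Finite places}

\begin{lemma}\label{L:finite}
Let $v$ be a finite place.

(1) If $v\notin S$, and $W_v,f_v$ are spherical with value $1$ at the identity, then
\[
Z_v(s,W_v,f_v)=L(s,\itPi_v,\std\otimes\chi_v)/L(2s,\chi_v^2).
\]

(2) There are $W_v$ and $f_v$, with values in $\Q^\cm$, such that the integrand of $Z_v$ has compact support and $Z_v(1,W_v,f_v)\ne0$.

(3) If $(\eta,f)$ is good, so is $(\delta_\sigma{}^\sigma\!\eta,{}^\sigma\!f)$. For $v\in S_f$, its local integral at $s=1$ is $\epsilon(\sigma)\,\sigma(Z_v(1,W_v,f_v))$.
\end{lemma}

\begin{proof}
(1) By the Casselman--Shalika formula, $q_v^{2n}W_v(({\bf m}(\varpi_v^n),1))$ is the trace of the standard Satake parameter on the harmonic polynomials of degree $n$ on $\C^5$. This representation is $\Sym^n-\Sym^{n-2}$. Summing against $\chi(\varpi_v)^nq_v^{-ns}$ gives the formula.

(2) Start with a translate $W$ of the newform such that $W(1)=1$. Averaging over $U_{e_1-e_2}$ against a Schwartz function multiplies $W(({\bf m}(a),1))$ by its Fourier transform. We can thus arrange that $a\mapsto W_v(({\bf m}(a),1))$ is the characteristic function of a small open subgroup of $\ker\chi_v\cap\o_v^\times$. Let $K'\subset\SL_2(\o_v)$ be a sufficiently small principal congruence subgroup fixing $W_v$. Take $f_v$ supported on $B(\F_v)K'$ and equal to $1$ on $K'$.

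(3) Let $u$ be the component of $u_\sigma$ at $v$. By (\ref{E:W Galois}), the local Whittaker function $W_v'$ of $\delta_\sigma{}^\sigma\!\eta$ satisfies
\[
W_v'((h^\sigma,1))=\sigma\bigl(\omega_{\itPi_v}(u)^{-1}W_v(({\bf m}(u^{-1})h,1))\bigr).
\]
So the new pair is good. Its integrals at $S_f$ are finite sums, and a change of variables shows that they equal $\sigma(\omega_{\itPi_v}(u)^{-1}\chi_v(u)Z_v(1,W_v,f_v))$.
\end{proof}

\subsection{Real places}

We omit $v$ from the notation. Let $D$ be the space of smooth vectors of $D_{(k,-r)}$. Let $D_0\subset D$ be the closed span of the vectors $(1,{\bf n}(y))\xi-\psi(y)\xi$. It is stable under $J(\R)$, and $\phi^\psi$ vanishes on $J(\A)$ if the local component of $\phi$ lies in $D_0$.

\begin{lemma}\label{L:dbar}
There is $\xi'\in D$ such that $Y^r(\xi_{k+1}-L\xi')\in D_0$.
\end{lemma}

\begin{proof}
Let $X_\alpha$ be root vectors for the compact torus $\SO(2)\times\SO(2)$, with $L=X_{(-2,0)}$. For reasons of weight, $Y$ is a linear combination of $X_{(-1,-1)}\in\mathfrak p^-$ and the compact root vector $X_{(-1,1)}$, and $[Y,L]=0$.

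The highest weights of the $K$-types of $D$ lie in $(k,-r)+\Z_{\ge0}\{(2,0),(1,1),(0,-2)\}$. So $(k-1,-r-1)$ and $(k-2,-r)$ do not occur. Hence the action of $\mathfrak p^-$ on the minimal $K$-type factors through the multiplication map $\Sym^2\otimes\Sym^{k+r}\to\Sym^{k+r+2}$. It follows that $X_{(-1,-1)}\xi_j\in\C L\xi_{j-1}$ for $j\ge1$. Thus $Y\xi_j\in\C\xi_{j+1}+LD$, where $\xi_{k+r+1}=0$. Iterating, we find $Y^r\xi_{k+1}=L\xi''$ for some $\xi''\in D$.

It remains to see that $Y$ is surjective on $D/D_0$, for then we can choose $\xi'$ with $Y^r\xi'\equiv\xi''$. Put $Y^*=-\overline Y$. As $Y$ is the annihilation operator for the central character $\psi$, we may scale it so that $[Y,Y^*]$ acts as $1$ on $D/D_0$. On this space, the elements $n(z)=\exp(zY^*-\bar zY)$ of $\mathcal N(\R)$ satisfy $Yn(z)=(\frac z2-\partial_{\bar z})n(z)$. The kernel $K(z)=e^{-|z|^2/2}/\pi z$ satisfies $(\frac z2+\partial_{\bar z})K=\delta_0$. Since $D$ has moderate growth, the integral $\int_\C K(z)n(z)\,dz$ converges. By integration by parts it is a right inverse of $Y$.
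\end{proof}

For $\xi\in D$, let $W_\xi$ be its Whittaker function, normalized by $W_{\xi_0}=W^\circ$.

\begin{lemma}\label{L:real}
The integral $Z(s,W_\xi,f)$ converges absolutely for ${\rm Re}(s)>0$. We have $Z(1,W_{L\xi},f)=0$ for all $\xi\in D$, and
\[
|Z(1,W_{\xi_{k+1}},f)|=2^{4-r}\,\Gamma(k)\Gamma(r)\,e^{-2\pi}\pi^{-k-r}.
\]
\end{lemma}

\begin{proof}
Since $D$ is tempered, $W_\xi(({\bf m}(a)h,1))$ is $O(a^{2-\varepsilon})$ as $a\to0$, uniformly for $h\in\SO(2)$. It decreases rapidly as $a\to\infty$. This gives the convergence. The integral is $\SL_2(\R)$-invariant and $Lf=0$, whence $Z(1,W_{L\xi},f)=0$.

Put $w_j(a)=W_{\xi_j}(({\bf m}(a),1))$ for $a>0$. We use the explicit formula of Oda and Moriyama \cite{Oda,Moriyama}. It states that $w_0(a)$ is given by (\ref{E:MB}) with $a^{-s_1}$ inserted in the integrand, and that, up to constants of absolute value one,
\[
w_j(a)=a^{k+1}\Bigl(-\frac1{2\pi}\frac d{da}\Bigr)^j\bigl(a^{-k-1}w_0(a)\bigr).
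\]

To simplify this, consider
\[
\Omega(a)=\int_0^\infty(\sinh x)^{2r}\,e^{-4\pi\sinh^2x-2\pi a\coth x}\,dx.
\]
Write the two exponentials as inverse Mellin transforms in variables $z_1,z_2$. The integral over $x$ becomes a beta integral, and the duplication formula for $\Gamma(z_2)$ gives
\[
\Omega(a)=\frac1{4\sqrt\pi}\iint\frac{dz_1\,dz_2}{(2\pi i)^2}\,(4\pi)^{-z_1}(\pi a)^{-z_2}\,\Gamma\bigl(\tfrac{z_2}2\bigr)\Gamma\bigl(\tfrac{z_2+1}2+r-z_1\bigr)\Gamma(z_1)\Gamma(z_1-r).
\]
The substitution $z_2=s_1+k+1$, $2z_1=s_1+s_2+k+r+2$ shows that $w_0(a)=2^{k+r+5}e^{-2\pi}a^{k+1}\Omega(a)$. So $w_j$ is obtained by inserting $(\coth x)^j$ in the integral for $\Omega$. Integrating first over $a$, we get
\begin{align*}
|Z(1,W_{\xi_{k+1}},f)|&=\Bigl|\int_0^\infty w_{k+1}(a)\,a^{-1}\,d^\times a\Bigr|\\
&=2^{k+r+5}e^{-2\pi}\,\frac{\Gamma(k)}{(2\pi)^k}\int_0^\infty(\sinh x)^{2r-1}\cosh x\;e^{-4\pi\sinh^2x}\,dx.
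\end{align*}
The last integral equals $\frac12\Gamma(r)(4\pi)^{-r}$.
\end{proof}

\end{document}
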